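# The WK mapping hierarchy is bihamiltonian: a proof by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zagier proved that the Witten–Kontsevich (WK) mapping hierarchy is a bihamiltonian perturbation of the Riemann–Hopf hierarchy possessing a τ-structure. Their proof uses a theorem of Liu, Wang and Zhang, which rests on a computation of variational bihamiltonian cohomology. We give an elementary proof of the theorem in its refined form. The cohomology is replaced by an integration by parts, which also yields a formula for the two Poisson operators. The same argument proves Yang and Zagier's conjecture that the Hodge mapping hierarchy is Hamiltonian.

## 1. Introduction

### 1.1. Classical input

Let $R$ be a commutative $\mathbb Q$-algebra. Let $\mathcal F_g(\mathbf t)$, with $\mathbf t=(t_0,t_1,\dots)$, be the generating series of genus $g$ intersection numbers of ψ-classes. Put
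$$\mathcal F=\sum_{g\ge0}\epsilon^{2g}\mathcal F_g=\epsilon^2\log Z^{\rm WK},\qquad x=t_0,\qquad B_{\mathbf t}(v)=v-\sum_{i\ge0}t_i\frac{v^i}{i!}.$$
Let $E=E(\mathbf t)=t_0+\cdots$ be the power series with $B_{\mathbf t}(E)=0$. We use three classical facts about KdV.

**(K1) Jet representation** [DW, EYY, DY]. We have
$$\partial_{t_i}\partial_{t_j}\mathcal F_0=\frac{E^{i+j+1}}{i!\,j!\,(i+j+1)},\qquad \mathcal F_g=F_g(\partial_xE,\partial_x^2E,\dots)\quad(g\ge1).$$
Here $F_1=\frac1{24}\log v_1$. For $g\ge2$, the element $F_g\in\mathbb Q[v_1^{\pm1},v_2,v_3,\dots]$ has degree $2g-2$, where $\deg v_k=k$.

**(K2) Witten–Kontsevich theorem** [W, K]. For $u=\partial_x^2\mathcal F$ and $u_k=\partial_x^ku$, we have $\partial_x\partial_{t_n}\mathcal F=G_{n+1}(u,u_1,\dots)$. Here $G_0=1$, $G_1=u$, $G_2=\frac12u^2+\frac{\epsilon^2}{12}u_2,\dots$ are the Gelfand–Dickey polynomials.

**(K3) Gelfand–Dickey identities** [GD]. For $n\ge0$,
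$$\frac{\delta G_{n+1}}{\delta u}=G_n,\qquad \Big(u\partial_x+\frac{u_1}2+\frac{\epsilon^2}8\partial_x^3\Big)G_n=\Big(n+\frac12\Big)\partial_xG_{n+1}.$$

### 1.2. The theorem

The following definitions are those of [YZ]. Fix $\varphi\in V+V^2R[[V]]$ and define new times $\mathbf T$ by
$$B_{\mathbf T}(V)=\sqrt{\varphi'(V)}\,B_{\mathbf t}(\varphi(V)),\qquad X=T_0. \tag{1}$$
Write $\partial_X^2\mathcal F$ in terms of $V=E(\mathbf T)$ and $V_k=\partial_X^kV$. As we recheck in §4, this gives a quasi-Miura transformation
$$U=V+O(\epsilon^2)\in R[[V]][V_1^{\pm1},V_2,\dots][[\epsilon^2]].$$
The *WK mapping hierarchy* consists of the Riemann–Hopf flows $\widetilde D_SV=S(V)V_1$, for $S\in R[[V]]$, rewritten in the variable $U$.

Put $g_1=1/\varphi'(V)$ and $g_2=\varphi(V)/\varphi'(V)$. Let $L=\sum_k\frac{\partial U}{\partial V_k}\partial_X^k$, with formal adjoint $L^*$. For $i=1,2$ define
$$P_i^{[0]}=g_i\partial_X+\tfrac12(\partial_Xg_i),\qquad P_i^\varphi=L\circ P_i^{[0]}\circ L^*,$$
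$$h_{i;S}=\int_0^Vg_i(y)^{-1/2}\int_0^yS(z)\,g_i(z)^{-1/2}\,dz\,dy .$$
When written in the jets $U_k=\partial_X^kU$, all these objects could a priori contain negative powers of $U_1$.

**Theorem 1** (Yang–Zagier). *Let $A_U=R[[U]][U_1,U_2,\dots][[\epsilon^2]]$. For every $\varphi$ the following hold.*

*(a) The flows commute, and $\widetilde D_SU=S(U)U_1+O(\epsilon^2)$ lies in $A_U$.*

*(b) There is a τ-structure: elements $\widetilde\Omega_{S_1,S_2}=\widetilde\Omega_{S_2,S_1}\in A_U$ such that $\widetilde\Omega_{1,1}=U$ and $\widetilde D_{S_1}\widetilde\Omega_{S_2,S_3}$ is symmetric in $S_1,S_2,S_3$.*

*(c) Each $h_{i;S}$ lies in $A_U$ up to a total $X$-derivative, and*
$$\widetilde D_SU=P_1^\varphi\Big(\frac{\delta h_{1;S}}{\delta U}\Big)=P_2^\varphi\Big(\frac{\delta h_{2;S}}{\delta U}\Big).$$

*(d) $P_1^\varphi$ and $P_2^\varphi$ have coefficients in $A_U$ and are compatible Poisson operators.*

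*With $\deg U_k=k$, $\deg\partial_X=1$ and $\deg\epsilon=-1$, the flows and operators have degree $1$, while $\widetilde\Omega_{S_1,S_2}$ and the Hamiltonian densities have degree $0$.*

This is Theorem 1 of [YZ] together with its refinements, Theorems 11 and 12. That paper also allows series centred at $c\neq0$. Translating $V$ and $U$ reduces that case to ours.

### 1.3. Previous work and what is new

Yang and Zagier observe that their hierarchy arises from KdV by taking a combination of the times as the space variable and then making a Miura transformation. This gives (a) and (b), and we follow their idea for those parts.

The difficult part is (d). For it they invoke the theorem of Liu, Wang and Zhang [LWZ3] that such an exchange of space and time preserves semisimple bihamiltonian structures. That theorem is proved on a super jet space, using the variational bihamiltonian cohomology groups computed in [LWZ1]. We know of no other proof of (d).

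The dispersionless case of the exchange theorem is due to Xue and Zhang [XZ], after work of Tsarev and Pavlov. For equations of finite order, where the exchange increases the number of unknown functions, Hamiltonian structures were transported by Tsarev [Ts] and by Kersten, Krasil'shchik, Verbovetsky and Vitolo [KKVV].

This paper contributes the following.

1. A proof of Theorem 1 from (K1)–(K3) and elementary variational calculus. It uses no cohomology, odd variables or classification theorem, and no result of [YZ] or [LWZ3]. The key step is Lemma 2.
2. A manifestly polynomial formula, (12), for $P_1^\varphi$ and $P_2^\varphi$.
3. A proof of Conjecture 1 of [YZ] (Theorem 2 below), which to our knowledge was open. The theorem of [LWZ3] does not apply there, because in general only one Poisson operator is available.

We borrow two further ideas. From [KKVV] we take the view of a Poisson operator as a map from conservation laws to symmetries, neither of which depends on the choice of space variable. From [BPS] we take the idea of identifying an operator by its values on the Hamiltonians.

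We do not reprove the multi-component theorem of [LWZ3] or the separate classification result [YZ, Theorem 13].

## 2. Jet calculus

This section collects standard facts. We work in the single ring
$$\hat A=R[[v]][v_1^{\pm1},v_2,v_3,\dots][[\epsilon^2]],\qquad v_0=v,\qquad \partial_x=\sum_kv_{k+1}\frac{\partial}{\partial v_k}.$$
The sign $\equiv$ means congruence modulo $\epsilon^2$. Differential operators and 1-forms $\sum c_k\,dv_k$ are series in $\epsilon^2$ with finitely many terms in each order. An $R[[\epsilon^2]]$-linear map of such series that is bijective modulo $\epsilon^2$ is bijective, as one sees by solving order by order.

For $S\in R[[v]]$ let
$$D_S=\sum_k\partial_x^k(Sv_1)\frac{\partial}{\partial v_k}.$$
These derivations commute with $D_1=\partial_x$. They also commute with each other, because $D_{S_1}D_{S_2}v=\partial_x(S_1S_2v_1)$ is symmetric. They act on 1-forms by $D(c\,dh)=(Dc)\,dh+c\,d(Dh)$.

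A *chart* is a pair $(w,D)$, where $w\in\hat A$ is congruent to a series in $v+v^2R[[v]]$ and $D=D_r$ for a unit $r\in R[[v]]$. Its *jets* are $w_k=D^kw$.

Modulo $\epsilon^2$, the jet $w_1$ is a unit of $R[[v]]$ times $v_1$. For $k\ge2$, the jet $w_k$ is such a unit times $v_k$, plus a polynomial in lower jets. This triangular substitution is invertible, so
$$\hat A=R[[w]][w_1^{\pm1},w_2,\dots][[\epsilon^2]].$$
The *polynomial ring* of the chart is the subring $R[[w]][w_1,w_2,\dots][[\epsilon^2]]$.

**Lemma 1.** *Let $(w,D)$ be a chart with polynomial ring $A$.*

*(i) If all jets of a second chart lie in $A$, then its polynomial ring is also $A$.*

*(ii) If $h\in\hat A$ and $Dh\in A$, then $h\in A$.*

*(iii) Every 1-form equals $\gamma\,dw+D\alpha$ for a unique $\gamma\in\hat A$ and a unique 1-form $\alpha$. For the form $c\,Q(dw)$, where $Q$ is an operator in $D$, we have $\gamma=Q^*c$. For the form $dh$ we have $\gamma=\delta h/\delta w$.*

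*Proof.* (i) The second ring is contained in $A$. The inclusion is bijective modulo $\epsilon^2$, where both rings become $R[[v]][v_1,v_2,\dots]$.

(ii) Suppose that some $\epsilon$-coefficient of $h$ has leading pole $c\,w_1^{-m}$, with $m>0$ and $c\ne0$ free of $w_1$. Then the same coefficient of $Dh$ has leading pole $-mc\,w_2w_1^{-m-1}\neq0$.

(iii) Existence and the formulas for $\gamma$ follow from repeated use of $c\,D\beta=D(c\beta)-(Dc)\beta$. For uniqueness, work in one order of $\epsilon$. If the highest term of $\alpha\neq 0$ is $c\,dw_k$, then $\gamma\,dw+D\alpha$ contains $c\,dw_{k+1}$ and is nonzero. ∎

Let $(z,D)$ be another chart with the same $D$, and put $J=\sum_k\frac{\partial z}{\partial w_k}D^k$, so that $dz=J(dw)$. The chain rule and (iii) give
$$D_Sz=J(D_Sw),\qquad \frac{\delta h}{\delta w}=J^*\Big(\frac{\delta h}{\delta z}\Big). \tag{2}$$

## 3. The exchange lemma

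Let $(u,\partial_x)$ and $(U,\partial_X)$ be charts with the same polynomial ring $A$, where $u\equiv v$ and $\partial_X=D_\rho$. Let $\mathcal D_x$ and $\mathcal D_X$ be the rings of operators in $\partial_x$ and in $\partial_X$, respectively, with coefficients in $A$. A *conservation law* is a pair $a,b\in\hat A$ with $\partial_Xa=\partial_xb$.

**Lemma 2.** *For every $P\in\mathcal D_x$ there is $\widetilde P\in\mathcal D_X$ such that, for every conservation law $(a,b)$,*
$$P\Big(\frac{\delta a}{\delta u}\Big)=\widetilde P\Big(\frac{\delta b}{\delta U}\Big).$$
*Each variational derivative is taken in its own chart.*

*Proof.* Write $d(\partial_Xu)=\sum_jK_j\,du_j$ with $K_j\in A$, and put
$$N_j=\sum_{i\ge0}(-\partial_x)^i\circ K_{i+j}\in\mathcal D_x .$$
Since $K_j=N_j+\partial_x\circ N_{j+1}$, every $\gamma\in\hat A$ satisfies the integration by parts formula
$$\gamma\,d(\partial_Xu)=(N_0\gamma)\,du+\partial_x\sum_{j\ge0}(N_{j+1}\gamma)\,du_j . \tag{3}$$
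Since $\partial_Xu\equiv\rho(u)u_1$, we have
$$N_0\equiv-\rho\,\partial_x,\qquad N_1\equiv\rho,\qquad N_j\equiv0\quad(j\ge2). \tag{4}$$

Let $(a,b)$ be a conservation law, and write $da=\gamma\,du+\partial_x\alpha$ with $\gamma=\delta a/\delta u$. Apply $\partial_X$ and use (3):
$$\partial_x(db)=(\partial_X\gamma+N_0\gamma)\,du+\partial_x\Big(\partial_X\alpha+\sum_j(N_{j+1}\gamma)\,du_j\Big).$$
The uniqueness in Lemma 1(iii) gives two identities:
$$\partial_X\gamma=-N_0\gamma,\qquad db=\partial_X\alpha+\sum_j(N_{j+1}\gamma)\,du_j. \tag{5}$$

The first identity lets us trade $x$-derivatives of $\gamma$ for $X$-derivatives. Define $\Pi_k\in\mathcal D_x$ by
$$\Pi_0=1,\qquad \Pi_{k+1}=[\partial_X,\Pi_k]-\Pi_k\circ N_0,$$
where the commutator simply applies $\partial_X$ to the coefficients of $\Pi_k$. By induction, $\partial_X^k\gamma=\Pi_k\gamma$. By (4), $\Pi_k$ is congruent to $\rho^k\partial_x^k$ plus terms of lower order. Hence the map
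$$\pi:\mathcal D_X\to\mathcal D_x,\qquad \sum c_k\partial_X^k\mapsto\sum c_k\Pi_k$$
is bijective modulo $\epsilon^2$, and so bijective. We conclude that $Q\gamma=\pi^{-1}(Q)\gamma$ for all $Q\in\mathcal D_x$.

The second identity computes $\delta b/\delta U$. Since $u_j\in A$, we have $du_j=\Lambda_j(dU)$ with $\Lambda_j=\sum_k\frac{\partial u_j}{\partial U_k}\partial_X^k\in\mathcal D_X$. Lemma 1(iii) in the chart $(U,\partial_X)$ gives
$$\frac{\delta b}{\delta U}=\sum_j\Lambda_j^*(N_{j+1}\gamma)=M\gamma,\qquad M:=\sum_{j\ge0}\Lambda_j^*\circ\pi^{-1}(N_{j+1})\in\mathcal D_X. \tag{6}$$
The sum is finite in each order of $\epsilon$.

By (4), $M\equiv\rho\,\partial u/\partial U$, which modulo $\epsilon^2$ is multiplication by a unit of $R[[v]]$. So a geometric series inverts $M$ in $\mathcal D_X$. Neither $\pi$ nor $M$ depends on $(a,b)$. Therefore $\widetilde P=\pi^{-1}(P)\circ M^{-1}$ has the required property. ∎

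## 4. Proof of Theorem 1

Let $f=\varphi^{-1}$ be the compositional inverse of $\varphi$, and put
$$\rho=\sqrt{f'(v)},\qquad F=\sum_{g\ge1}\epsilon^{2g}F_g .$$
Although $F$ contains $\log v_1$, every $D_SF$ lies in $\hat A$. Define
$$\Omega_{S_1,S_2}=\int_0^vS_1S_2\,dv+D_{S_1}D_{S_2}F\in\hat A,\qquad u=\Omega_{1,1}.$$
Then
$$D_{S_1}\Omega_{S_2,S_3}=S_1S_2S_3\,v_1+D_{S_1}D_{S_2}D_{S_3}F\quad\text{is symmetric in }S_1,S_2,S_3. \tag{7}$$

### Step 1. Translating the definitions into $\hat A$

By the dimension constraint on intersection numbers, all $\mathcal F_g$ lie in the ring $\mathcal T=R[t_2,t_3,\dots][[t_0,t_1]]$. The series $E$ is the unique root of $B_{\mathbf t}$ in $t_0\mathcal T$. The substitution (1) is affine and triangular, with $T_0=t_0$ and $T_1=t_1+\frac12\varphi''(0)t_0$. So $\mathcal T$ has the same description in the variables $\mathbf T$.

For $S\in R[[v]]$, consider the derivation $\partial_S=\sum_mS^{(m)}(0)\,\partial_{t_m}$ of $\mathcal T$. Differentiating $B_{\mathbf t}(E)=0$ gives $B_{\mathbf t}'(E)\,\partial_SE=S(E)$. Hence $\partial_xE$ is a unit and $\partial_SE=S(E)\,\partial_xE$.

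The substitution $v_k\mapsto\partial_x^kE$ therefore defines a map $\hat A\to\mathcal T[[\epsilon^2]]$ that turns $D_S$ into $\partial_S$. It is injective, because $\partial_x^kE=\delta_{k,1}+t_k+(\text{terms of degree}\ge2)$. By (K1), it sends $\Omega_{S_1,S_2}$ to $\partial_{S_1}\partial_{S_2}\mathcal F$. So (K2) becomes the following identity in $\hat A$:
$$\Omega_{1,\,v^n/n!}=G_{n+1}(u,u_1,\dots). \tag{8}$$

Now rewrite (1) as $B_{\mathbf t}(v)=\rho(v)B_{\mathbf T}(f(v))$. Comparing roots gives $E(\mathbf T)=f(E(\mathbf t))$. Differentiating with respect to $T_0$ gives $\sum_m\frac{\partial t_m}{\partial T_0}\frac{v^m}{m!}=\rho$. The objects of §1.2 are therefore
$$V=f(v),\qquad\partial_X=D_\rho,\qquad U=\Omega_{\rho,\rho}=V+\partial_X^2F,\qquad\widetilde D_S=D_{\hat S},$$
where $\hat S=\rho\cdot(S\circ f)$. The last formula holds because $D_{\hat S}$ commutes with $\partial_X$ and $D_{\hat S}V=S(V)\,\partial_XV$.

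The pairs $(u,\partial_x)$, $(V,\partial_X)$ and $(U,\partial_X)$ are charts. Grade $\hat A$ by $\deg v_k=k$ and $\deg\epsilon=-1$. Each $D_S$ has degree $1$, and each $\Omega_{S_1,S_2}$ has degree $0$ by (K1). Thus $\deg V_k=\deg U_k=k$, and the assertions about degrees in Theorem 1 will be automatic.

### Step 2. Parts (a) and (b)

Let $A$ be the polynomial ring of $(u,\partial_x)$. By (7) and (8), $D_Su=\partial_x\Omega_{1,S}$ lies in $A$ whenever $S$ is a polynomial.

The definition of $D_S$ and Taylor's formula give
$$D_Su=\sum_jc_jS^{(j)}(u),$$
where the $c_j\in\hat A$ do not depend on $S$ and the sum is finite in each order of $\epsilon$. Taking $S=1,v,v^2,\dots$ shows inductively that every $c_j$ lies in $A$. Hence $D_SA\subset A$ for all $S\in R[[v]]$.

By (7), $\partial_x^2\Omega_{S_1,S_2}=D_{S_1}D_{S_2}u\in A$. Two applications of Lemma 1(ii) give $\Omega_{S_1,S_2}\in A$. In particular, all the jets $U_k=D_\rho^k\Omega_{\rho,\rho}$ lie in $A$. Lemma 1(i) then yields
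$$A_U=A .$$
This proves (a). By (7), it also proves (b), with $\widetilde\Omega_{S_1,S_2}=\Omega_{\hat S_1,\hat S_2}$.

### Step 3. Part (c)

For $a\in R[[v]]$ put
$$b=\int_0^v\rho\,a'\,dv,\qquad s_1(a)=a'',\qquad s_2(a)=va''+\tfrac12a'.$$
Then $\partial_Xa=\rho a'v_1=\partial_xb$, so $(a,b)$ is a conservation law. Since $dV=\rho^2dv$, formula (2) gives
$$L^*\Big(\frac{\delta b}{\delta U}\Big)=\frac{db}{dV}=\frac{a'}{\rho}. \tag{9}$$

We have $g_1=\rho^2$ and $g_2=v\rho^2$, so
$$P_1^{[0]}=\rho\circ\partial_X\circ\rho,\qquad P_2^{[0]}=\rho\circ\big(v\,\partial_X+\tfrac12\rho v_1\big)\circ\rho .$$
Thus $P_i^{[0]}(a'/\rho)=\rho^2s_i(a)\,v_1=D_{s_i(a)}V$. Applying $L$ and using (2) and (9), we get
$$P_i^\varphi\Big(\frac{\delta b}{\delta U}\Big)=D_{s_i(a)}U. \tag{10}$$

The density $b=h_{1;S}$ corresponds to $a'=\int_0^v\hat S\,dv$. The density $b=h_{2;S}$ corresponds to the power series $a'=v^{-1/2}\int_0^vv^{-1/2}\hat S\,dv$. In each case $s_i(a)=\hat S$, so (10) is the equation in (c). Finally,
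$$b+\partial_X(D_{a'}F)=\Omega_{\rho,a'}\in A,$$
which completes the proof of (c).

### Step 4. Part (d)

Let $P_1=\partial_x$ and $P_2=u\partial_x+\frac12u_1+\frac{\epsilon^2}8\partial_x^3$ be the KdV operators. Take $a=v^{n+1}/(n+1)!$ with $n\ge0$, and define $b$ as in Step 3.

By (8), $G_{n+1}=a+\partial_x(D_{a'}F)$. So (K3) gives $\delta a/\delta u=G_n$. By (7), (8) and (K3), we have $P_1G_n=D_{a''}u$ and $P_2G_n=(n+\frac12)D_{a'}u$. Since $s_2(a)=(n+\frac12)a'$, this says that
$$P_i\Big(\frac{\delta a}{\delta u}\Big)=D_{s_i(a)}u\qquad(i=1,2). \tag{11}$$

Let $C=\sum_k\frac{\partial U}{\partial u_k}\partial_x^k$. By Step 2, $C$ lies in $\mathcal D_x$ and Lemma 2 applies. Apply it to $C\circ P_i$ to obtain $\widetilde P_i\in\mathcal D_X$. By (11), (2) and (10),
$$\widetilde P_i\Big(\frac{\delta b}{\delta U}\Big)=C\big(D_{s_i(a)}u\big)=D_{s_i(a)}U=P_i^\varphi\Big(\frac{\delta b}{\delta U}\Big).$$

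The operator $L^*\equiv1$ is invertible. So by (9), the operator
$$Q=(\widetilde P_i-P_i^\varphi)\circ(L^*)^{-1}\circ\rho^{-1}$$
annihilates $a'=v^n/n!$ for every $n\ge0$. Write $Q=\sum_jq_j\theta^j$ with $q_j\in\hat A$ and $\theta=(\rho v_1)^{-1}\partial_X$. On $R[[v]]$ the operator $\theta$ acts as $d/dv$. Taking $n=0,1,2,\dots$ therefore gives $q_0=q_1=\dots=0$. Hence
$$P_i^\varphi=\widetilde P_i=\pi^{-1}(C\circ P_i)\circ M^{-1}\in\mathcal D_X. \tag{12}$$

It remains to note that the Poisson property is built into the definition of $P_i^\varphi$. Every linear combination of $P_1^{[0]}$ and $P_2^{[0]}$ has the form $g(V)\partial_X+\frac12(\partial_Xg)$, and every scalar operator of this form is Poisson [DN]. By (2), the corresponding combination of $P_1^\varphi$ and $P_2^\varphi$ defines the same bracket on $\hat A/\partial_X\hat A$. By Lemma 1(ii), $A/\partial_XA$ embeds in that space, and by (12) it is closed under the bracket. So the bracket is antisymmetric and satisfies the Jacobi identity on $A/\partial_XA$. This proves (d), and with it Theorem 1. ∎

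## 5. The Hodge mapping hierarchy

Insert the class $\exp\big(\sum_j\sigma_{2j-1}\mathrm{ch}_{2j-1}(\mathbb E)\big)$ into the integrals defining $\mathcal F_g$, where $\mathbb E$ is the Hodge bundle and $\sigma_{2j-1}\in R$. The definitions of §1.2 then give the *Hodge mapping hierarchy*.

**Theorem 2.** *Theorem 1 holds for the Hodge mapping hierarchy, with the assertions about $P_2^\varphi$ and $h_{2;S}$ omitted. In particular, this hierarchy is Hamiltonian.*

Parts (a) and (b) are Theorems 2 and 14 of [YZ]. Parts (c) and (d) prove Conjecture 1 of [YZ].

*Proof.* We use two published facts about Hodge integrals, neither of which involves $\varphi$.

First, (K1) holds with the same $\mathcal F_0$, with $F_1=\frac1{24}(\log v_1+\sigma_1v)$, and with $F_g$ having coefficients in $\mathbb Q[\sigma_1,\sigma_3,\dots]$ for $g\ge2$ [DLYZ, DY].

Second, put $u=v+\partial_x^2F$ and $J=\sum_k\frac{\partial u}{\partial v_k}\partial_x^k$. Then the series $\partial_x\partial_{t_n}\mathcal F$ and the coefficients of $P_1:=J\circ\partial_x\circ J^*$ are differential polynomials in $u$ in each order of $\epsilon$. This is the rank one case of the theorem of Buryak, Posthuma and Shadrin [BPS]; see also [DLYZ]. It is stated over $\mathbb C$, and it holds over $R$ because each order is polynomial in the $\sigma$'s with rational coefficients.

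The dimension constraint still puts $\mathcal F_g$ in $\mathcal T$. So Steps 1–3 apply, with (8) replaced by the statement $\Omega_{1,v^n}\in A$. In Step 4, identity (11) for $i=1$ now follows directly from (2):
$$P_1\Big(\frac{\delta a}{\delta u}\Big)=J(\partial_xa')=J(D_{a''}v)=D_{a''}u .$$
The rest of Step 4 is unchanged. ∎

## 6. Two remarks

**The central invariant.** Formula (12) also gives the central invariant of the WK mapping hierarchy. Set $u_1=u_2=\dots=0$ in all coefficients. Then operators commute, $u=\varphi(U)$, and $\pi$ becomes the substitution $\partial_X=\rho\,\partial_x+O(\epsilon^2)$. Since $P_2$ becomes $(u+\frac{\epsilon^2}8\partial_x^2)P_1$, formula (12) reduces to
$$P_2^\varphi-\varphi(U)P_1^\varphi=\tfrac{\epsilon^2}8\,\partial_X^3+O(\epsilon^4).$$
The central invariant [DLZ] is therefore $\frac18\big/\big(3g_1^2\varphi'^2\big)=\frac1{24}$, as found in [YZ].

**Comparison with [LWZ3].** The construction in Lemma 2 also applies to $\partial_Xu=uu_1+\frac{\epsilon^2}{12}u_3$ and $U=u$, near $u=1$. There (6) gives
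$$M=u+\frac{\epsilon^2}{4}\Big(\frac1{u^2}\,\partial_X^2-\frac{\partial_Xu}{u^3}\,\partial_X\Big)+O(\epsilon^4).$$
This agrees with the change of odd variable displayed for this example in [LWZ3, §3]. Finding that change of variable is the key step of the cohomological proof. Formula (6) produces it directly.
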